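\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\point}[1]{\par\medskip\noindent\refstepcounter{subsection}\textbf{\thesubsection. #1.} }
\newcommand{\result}[1]{\par\medskip\noindent\refstepcounter{subsection}\textbf{\thesubsection.} \emph{#1. ---} }
\newcommand{\aside}[1]{\par\medskip\noindent\refstepcounter{subsection}\thesubsection. \emph{#1.} }

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pmk}{\mathbb{P}^1_k-\{0,1,\infty\}}

\title[A norm identity and obstructions to $\pi_1$ sections]
{A norm identity and Massey product obstructions to $\pi_1$ sections of $\mathbb P^1-\{0,1,\infty\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $0$. Wickelgren proved that certain Massey products of order $n$ obstruct $\pi_1$ sections of $\pmk$, and deduced that $\langle x^{-1},\ldots,x^{-1},(1-x)^{-1},x^{-1},\ldots,x^{-1}\rangle$ vanishes in Galois cohomology at primes greater than $n$. We obtain both statements from one explicit cocycle, built from the identity $\prod_{\xi^m=x}(1-\xi)=1-x$. The second statement then needs no fundamental group, and the first needs no presentation of it. We also give short proofs of her computations of the boundary maps $\delta_n$ for the lower central series of a free group.
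\end{abstract}

\maketitle

\section{Introduction}

According to Grothendieck's section conjecture, if $X$ is a hyperbolic curve over a number field $k$, then every splitting of $\pi_1(X)\to G_k=\Gal(\kbar/k)$ should arise from a rational point or a rational cusp. Once a rational base point is fixed, the splittings up to conjugacy form the set $H^1(G_k,\pi_1(X_{\kbar}))$. Ellenberg \cite{E} approached this set through the lower central series of $\pi_1(X_{\kbar})$, or of a quotient $\pi$ of it. The obstruction to lifting a class one step further along the series is a boundary map
$$\delta_n: H^1(G_k,\pi/[\pi]_n)\longrightarrow H^2(G_k,[\pi]_n/[\pi]_{n+1}).$$

Wickelgren \cite{W} related these maps to Massey products. Take $X=\pmk$, and let $\pi$ be the maximal pro-$\Sigma$ quotient of $\pi_1(X_{\kbar})$, where the primes in $\Sigma$ exceed $n$. A class in $H^1(G_k,\pi^{ab})$ is a pair $(x_1,x_2)$ of elements of $H^1(G_k,\Z^\Sigma(1))$. She proves that if the pair lifts to $\pi/[\pi]_{n+1}$, then the Massey product of order $n$
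$$\langle -x_1,\ldots,-x_1,-x_2,-x_1,\ldots,-x_1\rangle$$
vanishes, wherever $-x_2$ is placed \cite[3.12]{W}. She deduces the same vanishing with $(-x_1,-x_2)$ replaced by the Kummer classes of $(x^{-1},(1-x)^{-1})$ or of $(x,-x)$ \cite[3.17]{W}. Her proof starts from free generators of $\pi$, determines the shape of the Galois action on them by means of inertia groups and paths between tangential points, and then constructs equivariant unipotent representations of $\pi$.

Here we write down the required cocycle directly. Lemma \ref{coeff} observes that the coefficients of a cocycle with values in non-commutative power series exhibit the vanishing of Massey products. Proposition \ref{cocycle} produces such a cocycle from the Galois action on the $m$th roots of the elements $1-\zeta_m^a u^{1/m}$. These two statements are the whole proof. Taking $u$ to be the coordinate on $X$ gives the restriction on sections (Corollary \ref{sections}), and taking $u$ in $k$ gives the vanishing for Kummer classes (Corollary \ref{kummer}). The second corollary holds in any characteristic outside $\Sigma$, and both hold for some primes smaller than $n$ (Remark \ref{small}). The defining systems in Corollary \ref{sections} are those of \cite{W} (Remark \ref{same}).

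The paper \cite{W} also contains two computations for an abstract profinite group acting on a free pro-$\Sigma$ group: all of $\delta_n$ when the action is by a character \cite[2.8]{W}, and part of $\delta_n$ when one generator is also conjugated \cite[2.12]{W}. We reprove these as Propositions \ref{character} and \ref{conjugation}. Exponentials replace the matrix lemmas of \cite{W}, and the Dynkin--Specht--Wever identity, proved in a few lines, replaces Magnus's description of the lower central quotients and the Lie basis theorem. The proofs of the two corollaries do not use these propositions.

The ingredients have a history. Lemma \ref{coeff} is the correspondence of Dwyer \cite{Dw} between defining systems and unipotent matrices, written in terms of words. Expressing $1-x$ as a norm is the classical proof that $x\cup(1-x)=0$; see Tate \cite{T}. Sharifi \cite{S} used norms from Kummer extensions for the products $\langle x,\ldots,x,y\rangle$ over fields with enough roots of unity, and it is suggested in \cite[3.14]{W} that his method should extend. Defining systems for products with repeated entries on both sides are obtained from cocycles valued in group rings by Lam, Liu, Sharifi, Wake and Wang \cite{LLSWW}. The numbers $c(g,a)$ below are, up to conventions, the Kummer--Heisenberg measure of Nakamura and Wojtkowiak \cite{NW1}, \cite[\S2.2, \S4]{NW2}, who use its moments to compute $\ell$-adic polylogarithms. The algebra $B$ below is standard in that subject, which goes back to Deligne \cite{De}. For more on $\delta_n$ and Massey products, see also \cite{Wth} and \cite{W2}. Our contribution is to notice that these moments form a cocycle by a direct check, and that this check can replace the study of the fundamental group, for every position of $1-x$ and with no roots of unity in $k$.

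Subsections \ref{notation}--\ref{algebras} and \ref{kummernotation} only set up notation and standard facts.

\section{Truncated power series, Massey products and $\delta_n$}

\point{Notation}\label{notation}
Fix $n\ge2$ and a set $\Sigma$ of primes not dividing $n!$, and put $\Lambda=\Z^\Sigma=\prod_{\ell\in\Sigma}\Z_\ell$. Let $G$ be a profinite group with a character $\chi:G\to\Lambda^*$, and write $\Lambda(j)$ for $\Lambda$ with $G$ acting by $\chi^j$. Actions, cochains and homomorphisms are continuous.

Let $P$ be a profinite group with $G$ action, and let $[P]_j$ be its closed lower central series, with $[a,b]=aba^{-1}b^{-1}$. A \emph{cocycle} is a map $x:G\to P$ with $x(gh)=x(g)\,gx(h)$. A cocycle $x:G\to P/[P]_n$ lifts to a continuous map $\tilde x:G\to P/[P]_{n+1}$, because quotient maps of profinite groups have continuous sections \cite[I.1.2]{Se}. By definition, $\delta_n[x]\in H^2(G,[P]_n/[P]_{n+1})$ is the class of
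\begin{equation}\label{eps}
\epsilon(g,h)=\tilde x(g)\,g\tilde x(h)\,\tilde x(gh)^{-1}.
\end{equation}

\point{Massey products}
For $1$-cochains put $Dc(g,h)=c(g)+gc(h)-c(gh)$ and $(c\cup c')(g,h)=c(g)\,gc'(h)$. A \emph{defining system} for $t_1,\ldots,t_n\in H^1(G,\Lambda(1))$ is a family of cochains $T_{ij}:G\to\Lambda(j-i)$, for $1\le i<j\le n+1$ and $(i,j)\ne(1,n+1)$, such that
$$DT_{ij}=\sum_{i<p<j}T_{ip}\cup T_{pj}$$
and the cocycle $T_{i,i+1}$ has class $t_i$. The value of $\langle t_1,\ldots,t_n\rangle$ on this system is the class of $\sum_{p=2}^n T_{1p}\cup T_{p,n+1}$ in $H^2(G,\Lambda(n))$. The Massey product \emph{vanishes} if there is a defining system with value $0$.

\point{Two truncated algebras}\label{algebras}
Let $A$ be the free associative $\Lambda$-algebra on $z_1,\ldots,z_r$, modulo the words of length greater than $n$. For $r=2$, let $B=A/(z_2)^2$, where $(z_2)$ is the two-sided ideal generated by $z_2$. In either algebra the non-zero words form a basis. Let $G$ act by algebra automorphisms with $gz_i=\chi(g)z_i$, and let $I$ be the ideal generated by the $z_i$. Then $1+I$ is a pro-$\Sigma$ group. For $v\in I^i$ and $w\in I^j$ we have
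\begin{equation}\label{comm}
[1+v,1+w]\equiv 1+vw-wv \pmod{I^{i+j+1}},
\end{equation}
so $[1+I]_j\subset 1+I^j$. Since $n!$ is invertible, $e^{az_i}$ is defined for $a\in\Lambda$, and $e^{az_i}e^{bz_i}=e^{(a+b)z_i}$.

In the next two lemmas we work in either $A$ or $B$, and fix $J:\{1,\ldots,n\}\to\{1,\ldots,r\}$ such that $z_{J(1)}\cdots z_{J(n)}\ne0$. In $B$, this means that $J$ takes the value $2$ at most once. Write $f_{ij}$ for the coefficient in $f$ of the word $z_{J(i)}\cdots z_{J(j-1)}$, so that $f_{ii}$ is the constant term. Then
\begin{equation}\label{mult}
(ff')_{ij}=\sum_{i\le p\le j}f_{ip}f'_{pj},\qquad (gf)_{ij}=\chi(g)^{j-i}f_{ij}.
\end{equation}

\result{Lemma}\label{coeff}
\emph{Let $F:G\to1+I$ be a continuous map such that $d(g,h)=F(g)\,gF(h)-F(gh)$ lies in $I^n$. Let $x_i\in H^1(G,\Lambda(1))$ be the class of the coefficient of $z_i$ in $F$. Then the cochains $-F_{ij}$ form a defining system for $\langle -x_{J(1)},\ldots,-x_{J(n)}\rangle$, whose value is the class of $d_{1,n+1}$. In particular, if $F$ is a cocycle, then this Massey product vanishes.}

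\begin{proof}
Put $T_{ij}=-F_{ij}$ for all $i<j$. By \eqref{mult},
$$d_{ij}=-DT_{ij}+\sum_{i<p<j}T_{ip}\cup T_{pj}.$$
The left side is zero unless $(i,j)=(1,n+1)$.
\end{proof}

Now let $\theta:P\to 1+I$ be an equivariant homomorphism. It is trivial on $[P]_{n+1}$, and $\theta_{ij}$ factors through $P/[P]_n$ when $j-i<n$. The coefficient $\theta_{1,n+1}$ restricts to an equivariant homomorphism $\mu_J:[P]_n/[P]_{n+1}\to\Lambda(n)$. For a cocycle $x:G\to P/[P]_n$, let $x_i$ be the class of the coefficient of $z_i$ in $\theta x$.

\result{Lemma}\label{delta}
\emph{With respect to the defining system $-\theta_{ij}x$,}
$$\langle -x_{J(1)},\ldots,-x_{J(n)}\rangle=\mu_J\delta_n[x].$$

\begin{proof}
Apply Lemma \ref{coeff} to $F=\theta\tilde x$. By \eqref{eps}, $d(g,h)$ equals $(\theta\epsilon(g,h)-1)F(gh)$. This is $\theta\epsilon(g,h)-1$, as the first factor lies in $I^n$ and $I^{n+1}=0$.
\end{proof}

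\point{$\delta_n$ for an action by a character}\label{free}
Let $\pi$ be the free pro-$\Sigma$ group on $\gamma_1,\ldots,\gamma_r$, with $g\gamma_i=\gamma_i^{\chi(g)}$. Define $\theta:\pi\to1+I\subset A$ by $\theta(\gamma_i)=e^{z_i}$. Then $\theta(\gamma_i^a)=e^{az_i}$ for $a\in\Z$, and so for $a\in\Lambda$. Hence $\theta$ is equivariant. The classes $x_i$ are the coordinates of the image of $[x]$ in $H^1(G,\pi^{ab})=H^1(G,\Lambda(1))^r$.

By \eqref{mult}, $\gamma\mapsto(\theta_{ij}(\gamma))$ is a unipotent matrix representation. It agrees on the generators with the representation $\varphi_J$ of \cite[2.6]{W}, so our defining systems are the ones used there. Let $\gamma_J$ be the class of $[\gamma_{J(1)},[\gamma_{J(2)},[\ldots,\gamma_{J(n)}]]]$ in $[\pi]_n/[\pi]_{n+1}$.

\result{Proposition}\label{character}
\emph{For every cocycle $x:G\to\pi/[\pi]_n$,
$$\delta_n[x]=\frac1n\sum_J\langle -x_{J(1)},\ldots,-x_{J(n)}\rangle\,\gamma_J,$$
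where $J$ runs over all maps $\{1,\ldots,n\}\to\{1,\ldots,r\}$ and the defining systems are $-\theta_{ij}x$. Moreover, $\delta_n[x]=0$ if and only if all these Massey products are zero.}

\begin{proof}
Put $L_j=[\pi]_j/[\pi]_{j+1}$. The commutator makes $L=\bigoplus_{j\le n}L_j$ a graded Lie algebra over $\Lambda$. It is generated by the classes $\bar\gamma_i\in L_1$, since they generate a dense submodule which is finitely generated, hence closed. In particular $G$ acts on $L_n$ by $\chi^n$. By \eqref{comm}, taking the degree $j$ part of $\theta$ on $L_j$ defines a Lie homomorphism $\mu:L\to A$ with $\mu\bar\gamma_i=z_i$. Let $\beta:I\to L$ be the linear map sending $z_{i_1}\cdots z_{i_j}$ to $[\bar\gamma_{i_1},[\ldots,\bar\gamma_{i_j}]]$.

We show that $\beta\mu=j$ on $L_j$, by the argument of Dynkin, Specht and Wever (cf.\ \cite[Ch.~1]{R}). Let $A$ act on $L$, with $z_i$ acting as $\ad\bar\gamma_i$. Then $\beta(vw)=v\,\beta(w)$ for $v,w\in I$. Also $\mu\lambda$ acts as $\ad\lambda$ for every $\lambda\in L$, because this holds for the generators. The claim is clear for $j=1$. If it holds for $\lambda\in L_j$, then
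$$\beta\mu[\bar\gamma_i,\lambda]=\beta(z_i\,\mu\lambda)-\beta(\mu\lambda\,z_i)=[\bar\gamma_i,j\lambda]-[\lambda,\bar\gamma_i]=(j+1)[\bar\gamma_i,\lambda],$$
and these brackets span $L_{j+1}$.

For $j=n$ the claim reads $n\lambda=\sum_J\mu_J(\lambda)\gamma_J$. Apply this to $\lambda=\epsilon(g,h)$ and use Lemma \ref{delta}. This gives the formula and the ``if'' statement. The ``only if'' statement is immediate from Lemma \ref{delta}.
\end{proof}

\point{$\delta_n$ when one generator is also conjugated}\label{conj}
Let $\pi$ be the free pro-$\Sigma$ group on $\gamma_1,\gamma_2$, with an action of the form
\begin{equation}\label{action}
g\gamma_1=\gamma_1^{\chi(g)},\qquad g\gamma_2=\mathfrak f(g)^{-1}\gamma_2^{\chi(g)}\mathfrak f(g),\qquad \mathfrak f(g)\in[\pi]_2.
\end{equation}
Define $\theta:\pi\to1+I\subset B$ by $\theta(\gamma_i)=e^{z_i}$.

\result{Proposition}\label{conjugation}
\emph{Suppose that $J$ takes the value $2$ exactly once, and let $x:G\to\pi/[\pi]_n$ be a cocycle. Then $\mu_J\delta_n[x]=\langle -x_{J(1)},\ldots,-x_{J(n)}\rangle$ for the defining system $-\theta_{ij}x$. In particular, this Massey product is zero if $\delta_n[x]=0$.}

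\begin{proof}
As $B/(z_2)$ is commutative, $\theta(\mathfrak f(g))$ lies in $1+(z_2)$. As $(z_2)^2=0$, it commutes with $\theta(\gamma_2)=1+z_2$. So $\theta$ is equivariant, as in \ref{free}, and Lemma \ref{delta} applies.
\end{proof}

\section{Application to $\pi_1$ sections and to Kummer classes}

\point{Notation}\label{kummernotation}
The letter $m$ denotes a positive integer with all prime factors in $\Sigma$, so that $\Lambda=\varprojlim\Z/m$. Let $\Omega/K$ be a Galois extension with group $G$, of characteristic not in $\Sigma$. Assume that $\Omega$ contains primitive $m$th roots of unity $\zeta_m$, chosen with $\zeta_{Nm}^N=\zeta_m$, and let $\chi$ be the cyclotomic character. If $v\in K^*$ has $m$th roots $v_m\in\Omega$ with $v_{Nm}^N=v_m$, then $gv_m=\zeta_m^{\kappa(g)}v_m$ defines a \emph{Kummer cocycle} $\kappa:G\to\Lambda(1)$. Its class depends only on $v$ and is also written $v$. The negative of this class is $v^{-1}$.

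\result{Proposition}\label{cocycle}
\emph{Let $t\in\{0,1\}$ and $u\in K-\{0,t\}$. Suppose that the polynomial $(t-Y^m)^m-u$ splits in $\Omega$ for every $m$. Then there is a cocycle $F:G\to1+I\subset B$ in which the coefficients of $z_1$ and $z_2$ are Kummer cocycles of $u$ and $t-u$.}

\begin{proof}
Fix $m$. By hypothesis, we can choose $\xi$ and $\eta_a$ in $\Omega$, for $a\in\Z/m$, with
\begin{equation}\label{roots}
\xi^m=u,\qquad \eta_a^m=t-\zeta_m^a\xi.
\end{equation}
They are non-zero, since $u\neq0$ and $u\ne t^m$. Write $g\xi=\zeta_m^{\kappa(g)}\xi$. Then $g$ sends $\zeta_m^a\xi$ to $\zeta_m^{g\cdot a}\xi$, where $g\cdot a=\chi(g)a+\kappa(g)$ is an action of $G$ on $\Z/m$. Therefore
$$g\eta_a=\zeta_m^{c(g,a)}\eta_{g\cdot a}$$
for a unique $c(g,a)\in\Z/m$. Applying first $h$ and then $g$ to $\eta_a$ gives
\begin{equation}\label{c}
c(gh,a)=\chi(g)c(h,a)+c(g,h\cdot a).
\end{equation}
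Define a locally constant map $F_m:G\to B/mB$ by
\begin{equation}\label{F}
F_m(g)=e^{\kappa(g)z_1}+\sum_{a\in\Z/m}c(g,a)\,e^{(g\cdot a)z_1}\,z_2\,e^{-\chi(g)az_1}.
\end{equation}
Since $(z_2)^2=0$, we have
\begin{align*}
F_m(g)\,gF_m(h)=e^{\kappa(gh)z_1}
&+\sum_a\chi(g)c(h,a)\,e^{((gh)\cdot a)z_1}\,z_2\,e^{-\chi(gh)az_1}\\
&+\sum_b c(g,b)\,e^{(g\cdot b)z_1}\,z_2\,e^{-\chi(g)(b-\kappa(h))z_1}.
\end{align*}
In the last sum put $b=h\cdot a$, so that $b-\kappa(h)=\chi(h)a$. By \eqref{c}, the right side becomes $F_m(gh)$. Thus $F_m$ is a cocycle.

It remains to let $m$ vary. From a solution $(\xi',\eta'_b)$ of \eqref{roots} at level $Nm$, define
\begin{equation}\label{transition}
\xi=(\xi')^N,\qquad \eta_a=\prod_{b\equiv a\ (\mathrm{mod}\ m)}(\eta'_b)^N.
\end{equation}
In this product, $\zeta_{Nm}^b\xi'$ runs over the $N$th roots of $\zeta_m^a\xi$. Hence
$$\eta_a^m=\prod_{b\equiv a}(t-\zeta_{Nm}^b\xi')=t^N-\zeta_m^a\xi=t-\zeta_m^a\xi,$$
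and \eqref{transition} is a solution at level $m$. For it we have $\kappa\equiv\kappa'$ and $c(g,a)\equiv\sum_{b\equiv a}c'(g,b)$ modulo $m$, so $F_{Nm}$ reduces to $F_m$. Under \eqref{transition}, the solution sets of \eqref{roots} form an inverse system of non-empty finite sets. Choose an element of its limit, and put $F=\varprojlim F_m$.

The coefficient of $z_1$ in $F_m$ is $\kappa(g)$. The coefficient of $z_2$ is $\sum_ac(g,a)$, which records the action of $g$ on $\prod_a\eta_a$. These products are compatible $m$th roots of $\prod_a(t-\zeta_m^a\xi)=t-u$.
\end{proof}

\point{Sections of $\pi_1(\pmk)$}\label{pi1}
Let $k$ have characteristic $0$, and let $X=\pmk$, with coordinate $s$ and with base point the unit tangent vector at $0$. Concretely, $\pi_1(X)=\Gal(\Omega/k(s))$, where $\Omega$ is the maximal algebraic extension of $k(s)$ unramified over $X$ inside the Puiseux field $\bigcup_j\kbar((s^{1/j}))$. The action on coefficients embeds $G_k$ in $\pi_1(X)$, and $G_k$ acts on $\pi_1(X_{\kbar})=\Gal(\Omega/\kbar(s))$ by conjugation. Let $\pi$ be the maximal pro-$\Sigma$ quotient of $\pi_1(X_{\kbar})$. The Kummer characters of $s$ and $1-s$ are the usual coordinates on $\pi^{ab}\cong\Lambda(1)^2$, dual to the loops around $0$ and $1$. They attach two classes $x_1,x_2\in H^1(G_k,\Lambda(1))$ to any cocycle $x:G_k\to\pi/[\pi]_j$ with $j\ge2$.

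Take $t=1$ and $u=s$, and solve \eqref{roots} by
$$\xi=s^{1/m},\qquad \eta_a=(1-\zeta_m^as^{1/m})^{1/m},$$
the second root being the series with constant term $1$. These elements lie in $\Omega$. Indeed, adjoining a root of a unit gives an \'etale cover, $s$ is a unit on $X$, and $1-\zeta_m^as^{1/m}$ divides the unit $1-s$. Comparing constant terms shows that they satisfy \eqref{transition}. The proof of Proposition \ref{cocycle} therefore gives a cocycle $F:\pi_1(X)\to1+I\subset B$.

Each $g\in G_k$ fixes $\xi$ and preserves the property of having constant term $1$. So $\kappa(g)=c(g,a)=0$ and $F(g)=1$. The cocycle relation now gives $F(g\gamma g^{-1})=gF(\gamma)$ for $\gamma\in\pi_1(X_{\kbar})$. On $\pi_1(X_{\kbar})$ the character $\chi$ is trivial, so $F$ is a homomorphism there, with values in a pro-$\Sigma$ group. Thus $F$ induces a $G_k$-equivariant homomorphism
$$\theta:\pi\to1+I\subset B,$$
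in which the coefficients of $z_1$ and $z_2$ are the two coordinates on $\pi^{ab}$.

\result{Corollary}\label{sections}
\emph{Suppose that $J:\{1,\ldots,n\}\to\{1,2\}$ takes the value $2$ exactly once. If $(x_1,x_2)\in H^1(G_k,\Lambda(1))^2$ comes from $H^1(G_k,\pi/[\pi]_{n+1})$, for instance from a section of $\pi_1(X)\to G_k$, then $\langle -x_{J(1)},\ldots,-x_{J(n)}\rangle$ vanishes. More precisely, for any cocycle $x:G_k\to\pi/[\pi]_n$, the value of this Massey product on the defining system $-\theta_{ij}x$ is $\mu_J\delta_n[x]$.}

\begin{proof}
If $x:G_k\to\pi/[\pi]_{n+1}$ is a cocycle, then so is $\theta x$, and Lemma \ref{coeff} applies. The last sentence is Lemma \ref{delta}.
\end{proof}

\aside{Remark}\label{same}
For the standard generators $\gamma_1,\gamma_2$ of $\pi$, the map $\theta$ just constructed is the map of \ref{conj}. The loop $\gamma_1$ acts on Puiseux series, multiplying $s^{1/m}$ by $\zeta_m$ and preserving constant terms. So $\kappa(\gamma_1)=1$ and $c(\gamma_1,a)=0$, whence $\theta(\gamma_1)=e^{z_1}$. The loop $\gamma_2$ multiplies $(1-s)^{1/m}$ by $\zeta_m$, and lies in the inertia group of a place above $s=1$ where each $s^{1/m}$ has value $1$. At this place $\xi$ and the $\eta_a$ with $a\ne0$ are units, so $\gamma_2$ fixes them. It follows that $c(\gamma_2,0)=1$ and $\theta(\gamma_2)=1+z_2$. Hence the defining systems in Corollary \ref{sections} are those of \cite{W}, including the ones attached there to rational and tangential points. For any other generators satisfying \eqref{action}, the corresponding statement is Proposition \ref{conjugation}.

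\point{Massey products of Kummer classes}
Now let $k$ be any field of characteristic not in $\Sigma$, and let $G_k$ be the Galois group of a separable closure.

\result{Corollary}\label{kummer}
\emph{Let $(v,w)$ be either $(x^{-1},(1-x)^{-1})$ with $x\in k-\{0,1\}$, or $(x,-x)$ with $x\in k^*$. Then every Massey product of order $n$ of the form
$$\langle v,\ldots,v,w,v,\ldots,v\rangle,$$
with $w$ in any one position, is defined and vanishes in $H^2(G_k,\Lambda(n))$.}

\begin{proof}
Take $(t,u)=(1,x)$ in the first case and $(t,u)=(0,x^{-1})$ in the second. In both cases $(v,w)=(u^{-1},(t-u)^{-1})$. Apply Proposition \ref{cocycle} to the separable closure of $k$, and then apply Lemma \ref{coeff}.
\end{proof}

\aside{Remark}\label{small}
Suppose that $w$ has $p$ entries to its left and $q$ to its right. We may then replace $B$ by the quotient in which the only non-zero words are the blocks of consecutive letters of $z_1^pz_2z_1^q$. There $z_1^j=0$ for $j>\max(p,q)$. The proofs of Lemmas \ref{coeff} and \ref{delta} and of Proposition \ref{cocycle} use the hypothesis on $n!$ only to form $e^{az_1}$. So for this position, Corollaries \ref{sections} and \ref{kummer} hold as soon as the primes in $\Sigma$ exceed $\max(p,q)$. For example, in characteristic $0$ the product $\langle x^{-1},(1-x)^{-1},x^{-1}\rangle$ vanishes in $H^2(G_k,\hat\Z(3))$.

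\aside{Remark}
At a single level $m$, the first half of the proof of Proposition \ref{cocycle} is unchanged if $t-\zeta_m^a\xi$ is replaced by $f(\zeta_m^a\xi)$, for any $f\in k[Y]$ prime to $Y^m-u$. Thus, modulo $m$, the role of $t-u$ can be played by the norm of any unit of $k[Y]/(Y^m-u)$. This is the mechanism of Sharifi's result \cite[Thm.~4.3]{S}. By assuming roots of unity in $k$ and using binomial coefficients in place of exponentials, he also treats small primes that are excluded here.

\begin{thebibliography}{LLSWW}

\bibitem[De]{De} P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in Galois groups over $\mathbb Q$, MSRI Publ.\ 16, Springer, 1989, 79--297.

\bibitem[Dw]{Dw} W.~G.~Dwyer, \emph{Homology, Massey products and maps between groups}, J.\ Pure Appl.\ Algebra 6 (1975), 177--190.

\bibitem[E]{E} J.~Ellenberg, \emph{2-nilpotent quotients of fundamental groups of curves}, preprint, 2000.

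\bibitem[LLSWW]{LLSWW} Y.~H.~J.~Lam, Y.~Liu, R.~Sharifi, P.~Wake and J.~Wang, \emph{Generalized Bockstein maps and Massey products}, Forum Math.\ Sigma 11 (2023); arXiv:2004.11510.

\bibitem[NW1]{NW1} H.~Nakamura and Z.~Wojtkowiak, \emph{On explicit formulae for $l$-adic polylogarithms}, Proc.\ Sympos.\ Pure Math.\ 70 (2002), 285--294.

\bibitem[NW2]{NW2} H.~Nakamura and Z.~Wojtkowiak, \emph{On adelic Hurwitz zeta measures}, arXiv:1711.03505.

\bibitem[R]{R} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Sh]{S} R.~Sharifi, \emph{Massey products and ideal class groups}, J.\ Reine Angew.\ Math.\ 603 (2007), 1--33.

\bibitem[T]{T} J.~Tate, \emph{Relations between $K_2$ and Galois cohomology}, Invent.\ Math.\ 36 (1976), 257--274.

\bibitem[W1]{W} K.~Wickelgren, \emph{$n$-Nilpotent obstructions to $\pi_1$ sections of $\mathbb P^1-\{0,1,\infty\}$ and Massey products}, Adv.\ Stud.\ Pure Math.\ 63 (2012), 579--600. Numbering follows arXiv:1107.1790.

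\bibitem[W2]{Wth} K.~Wickelgren, \emph{Lower central series obstructions to homotopy sections of curves over number fields}, Ph.D.\ thesis, Stanford University, 2009.

\bibitem[W3]{W2} K.~Wickelgren, \emph{Massey products $\langle y,x,x,\ldots,x,x,y\rangle$ in Galois cohomology via rational points}, arXiv:1601.06318.

\end{thebibliography}

\end{document}
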